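\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sus}{\Sigma^\infty_{\mathrm{T}}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
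\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[The zeroth stable homotopy group of a curve via ideles]
{The zeroth stable $\A^1$-homotopy group of a smooth curve as an idele class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananyevskiy identified the zeroth stable $\A^1$-homotopy group of a smooth curve with the first cohomology group of a relative Milnor--Witt $\mathrm{K}$-theory sheaf and presented it by quadratic zero-cycles. We give a short proof of this theorem, for all $\Gm$-suspensions and over every perfect field. After duality, two localization sequences show that the homotopy group and the cohomology group are the same idele class group. The Chinese remainder theorem then turns idele classes into cycles. The argument needs no framed transfers, spectral sequences or Gersten resolutions.
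\end{abstract}

\maketitle

\section{Introduction}

The zeroth Suslin homology group of a curve was determined by A.~Suslin and V.~Voevodsky. Write $C_o$ for a smooth curve over a field $k$, $C$ for its smooth compactification and $i\colon D\to C$ for the embedding of the reduced complement.

\begin{theorem}[{\cite[Lemma~2.1 and Theorem~3.1]{SV96}}]
The group $\coh^S_0(C_o)$ is isomorphic to the relative Picard group $\mathrm{Pic}(C,D)\cong \coh^1_\Zar(C,\ker[\Gm\to i_*\Gm])$.
\end{theorem}

The counterpart of $\coh^S_0(C_o)$ in stable motivic homotopy theory is
\[
\pi_0^{\A^1}(C_o)=\Hom_{\SH(k)}(\SSp,\Sus (C_o)_+).
\]
A.~Asok and C.~Haesemeyer \cite[Theorem~4.3.1]{AH11} computed it when the curve is projective, and more generally for smooth proper varieties, over infinite perfect fields of characteristic different from $2$. In their answer the place of $\Gm$ is taken by the Milnor--Witt sheaf $\KMW_1$ twisted by the canonical bundle. A.~Ananyevskiy treated all smooth curves over infinite perfect fields \cite[Theorems~1.3 and~5.12]{An18}. Our purpose is to give a simpler proof of his theorem.

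\begin{theorem}[{\cite{An18}; see Theorem~\ref{thm:main}}] \label{thm:intro}
Suppose that $k$ is perfect, and let $(\KMW_1\otimes\omega_C)_{C,D}$ be the sheaf of those sections of $\KMW_1\otimes\omega_C$ whose restriction to $D$ is zero. Then, canonically,
\[
\pi_0^{\A^1}(C_o)\cong \coh^1_\Nis(C,(\KMW_1\otimes\omega_C)_{C,D})\cong \coh^1_\Zar(C,(\KMW_1\otimes\omega_C)_{C,D}).
\]
The sections of this sheaf over the semilocal ring $\OO_{C,D}$ fit into an exact sequence
\[
(\KMW_1\otimes\omega_C)_{C,D}(\OO_{C,D})\xrightarrow{\partial}\bigoplus_{x\in C_o^{(1)}}\GW(k(x))\xrightarrow{\Theta}\pi_0^{\A^1}(C_o)\to 0,
\]
and $\Theta$ sends the form $\langle 1\rangle$ placed at a rational point $y\colon \Spec k\to C_o$ to $\Sus y_+$.
\end{theorem}

\noindent Theorem~\ref{thm:main} also covers all $\Gm$-suspensions of $C_o$, as does \cite[Theorem~5.12]{An18}.

The only earlier proof that we know is the one in \cite{An18}. It represents the dual of $C_o$ by Thom spaces over a Jouanolou torsor, truncates in the homotopy $t$-structure and runs a coniveau spectral sequence. The resulting relative Rost--Schmid complex is then shown to be an acyclic resolution. This requires a vanishing theorem over $\OO_{C,D}$ \cite[Lemma~A.4]{An18}, which is drawn from the theory of presheaves with framed transfers \cite{GP20}.

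We arrange the computation so that homotopy groups are evaluated only on fields and henselian local rings, where F.~Morel's theorem gives them directly. If a cohomology theory $h$ on a curve has locally vanishing $h^1$, then $h^1(C)$ is a group of idele classes built from $h^0$ (Lemma~\ref{lm:idele}). This applies to Zariski cohomology, to Nisnevich cohomology and to a theory with $h^1(C)=\pi_0^{\A^1}(C_o)$, and it gives the same group each time. The semilocal ring enters only in the passage from ideles to cycles, where it suffices to lift symbols by the Chinese remainder theorem. None of the tools listed in the previous paragraph is needed, and $k$ may be finite.

From motivic homotopy theory we import Morel's theorem on the sphere spectrum and the purity, gluing and duality theorems. They are stated as Theorems~\ref{thm:Morel} and~\ref{thm:foundations}. The same results underlie \cite{An18}, where the last two enter through Atiyah duality and its proof in \cite{H17}. We use duality as an isomorphism of functors, which is the statement from which Atiyah duality is deduced there.

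Several of the ideas are borrowed. The plan of combining duality with Morel's theorem is due to Asok and Haesemeyer. The relative sheaf, and the observation that the Zariski statement rests on lifting sections from residue fields, are due to Ananyevskiy. Lemma~\ref{lm:global} is the usual identification of homology with compactly supported cohomology \cite{Ay07,CD19}; see \cite{DDO22} for other applications of this formalism to open varieties. The comparison of idele classes with divisor classes by approximation is classical \cite{Se59}, and Nisnevich cohomology of relative Milnor $\mathrm{K}$-sheaves serves as an idele class group in the work of K.~Kato and S.~Saito \cite{KS86}.

The text is arranged as follows. Section~2 contains the lemma on cohomology theories. Section~3 deals with the idele class group of Milnor--Witt $\mathrm{K}$-theory and is purely algebraic. In Section~4 we construct the theory that computes the homotopy group and prove the theorem.

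\begin{notation}
These conventions hold from now on.
\begin{itemize}
	\item
	$k$ is a perfect field and $\Sm_k$ denotes the category of smooth $k$-varieties. Presheaves are evaluated on essentially smooth schemes by taking colimits, and we write $R$ in place of $\Spec R$.
	\item
	$C$ is connected, which is harmless because the theorem is additive in the components. Its function field is $F$, its set of closed points is $C^{(1)}$, and $j\colon C_o\to C$ is the open embedding.
	\item
	$\OO_{C,Z}$ is the semilocal ring of a finite set $Z\subset C^{(1)}$, with $\OO_{C,\emptyset}=F$.
	\item
	$\SH(S)$ is the stable motivic homotopy category over $S$, its unit is $\SSp_S$, and $\SSp=\SSp_k$. The inverse image $f^*$ has a right adjoint $f_*$ and, for smooth $f$, a left adjoint $f_\sharp$. Morphisms in $\SH(k)$ are denoted $[A,B]$.
	\item
	$\Gm=(\A^1-0,1)$, $A(l)=\Sigma^l_\Gm A$, and $A[m]$ is the shift. We identify $\T=\A^1/(\A^1-0)$ with $\Gm[1]$ through the connecting morphism $\T\to(\A^1-0)_+[1]$ followed by the projection to $\Gm[1]$.
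	\item
	$l$ is a fixed integer, and $\tau$ stands for either $\Zar$ or $\Nis$.
\end{itemize}
\end{notation}

\section{Cohomology with supports on a curve}

In this section we express the first group of a cohomology theory on $C$ in terms of local data.

\begin{definition}
A \textit{$\tau$-neighborhood} of $x\in C^{(1)}$ is an object $U\to C$ of the small site $C_\tau$ whose fiber over $x$ maps isomorphically to $x$. Put $\OO_x^\Zar=\OO_{C,x}$ and $\OO_x^\Nis=\OO_{C,x}^h$, and let $F_x^\tau$ be the fraction field of $\OO_x^\tau$. The values of a presheaf on $\OO_x^\tau$ and on $F_x^\tau$ are the colimits of its values on $U$ and on $U-x$, taken over the $\tau$-neighborhoods $U$ of $x$.
\end{definition}

\begin{definition} \label{def:theory}
A \textit{cohomology theory} on $C_\tau$ assigns abelian groups $h^m_Z(U)$, $m\in\Z$, to every $U\in C_\tau$ and closed subset $Z\subset U$, contravariantly in the pair $(U,U-Z)$. With $h^m(U)=h^m_U(U)$, we require the following.
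\begin{enumerate}
	\item
	There are natural long exact sequences
	\[
	\hdots\to h^m(U)\to h^m(U-Z)\xrightarrow{\delta} h^{m+1}_Z(U)\to h^{m+1}(U)\to\hdots
	\]
	\item
	$h^m_x(C)\to h^m_x(U)$ is bijective for every $\tau$-neighborhood $U$ of $x\in C^{(1)}$.
	\item
	$\bigoplus_{x\in Z}h^m_x(C)\to h^m_Z(C)$ is bijective for every finite $Z\subset C^{(1)}$.
\end{enumerate}
We need the two standard examples, in which (2) and (3) hold by excision: the cohomology with supports of an abelian sheaf on $C_\tau$, and, for $\tau=\Nis$, the theory
\[
h^m_Z(U)=\Hom_{\SH(C)}(\Sus (U/(U-Z)),A[m])
\]
\textit{represented} by $A\in\SH(C)$.
\end{definition}

\begin{lemma} \label{lm:idele}
Let $h$ be a cohomology theory on $C_\tau$ such that $h^1(F)=0$ and $h^1(\OO_x^\tau)=0$ for all $x\in C^{(1)}$. Then the restriction maps and the maps $\delta$ give an exact sequence
\[
h^0(F)\to\bigoplus_{x\in C^{(1)}}\coker\left[h^0(\OO_x^\tau)\to h^0(F_x^\tau)\right]\to h^1(C)\to 0.
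\]
\end{lemma}
\begin{proof}
Take the colimit of the sequences (1) for the pairs $(C,C-Z)$ with $Z\subset C^{(1)}$ finite. Do the same for the pairs $(U,U-x)$ with $U$ a $\tau$-neighborhood of $x$. By (3) and (2) we obtain exact sequences
\begin{gather*}
h^0(F)\xrightarrow{\delta}\bigoplus_{x\in C^{(1)}}h^1_x(C)\to h^1(C)\to h^1(F)=0,\\
h^0(\OO_x^\tau)\to h^0(F_x^\tau)\xrightarrow{\delta}h^1_x(C)\to h^1(\OO_x^\tau)=0.
\end{gather*}
The second one identifies $h^1_x(C)$ with the cokernel in the statement. Since $\delta$ is natural, this turns the $x$-component of the first $\delta$ into the map induced by $F\subset F_x^\tau$.
\end{proof}

\section{The idele class group of $(C,D)$}

In this section we define the idele class group with Milnor--Witt coefficients and rewrite it in terms of zero-cycles.

\begin{definition} \label{def:KMW}
We recall some facts from \cite[\S\S3.1--3.2]{Mor12}. The \textit{Milnor--Witt $\mathrm{K}$-theory} $\KMW_*(L)$ of a field $L$ is a graded ring generated by a central element $\eta$ of degree $-1$ and symbols $[u]$, $u\in L^*$, of degree $1$. One has $[1]=0$ and $\KMW_0(L)=\GW(L)$. The elements $\langle u\rangle=1+\eta[u]$ are central, are multiplicative in $u$ and satisfy $\langle u\rangle^2=1$.

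Let $R\subset L$ be a discrete valuation ring with fraction field $L$, uniformizer $t$ and residue field $\kappa$. The \textit{residue} $\partial^t\colon\KMW_n(L)\to\KMW_{n-1}(\kappa)$ satisfies
\[
\partial^t(a)=0,\qquad \partial^t([t]a)=\bar a,\qquad
\partial^t(\langle u\rangle b)=\langle\bar u\rangle\partial^t(b)=\partial^{ut}(b).
\]
Here $a$ is a polynomial in $\eta$ and symbols of units of $R$, $b$ is arbitrary, $u\in R^*$, and the bar means that units are reduced to $\kappa$.

The rings $\KMW_*(L)$ extend to a Nisnevich sheaf of graded rings on $\Sm_k$, and pullbacks preserve $\eta$ and symbols of units. This sheaf is unramified: a section over a connected essentially smooth scheme is the same as an element over its function field with zero residues at all points of codimension one.
\end{definition}

\begin{definition} \label{def:M}
Put $\M=\KMW_{l+1}\otimes\omega_C$. This is a Nisnevich sheaf on the category $\Sm_k/C$ of all morphisms $f\colon Y\to C$ with $Y\in\Sm_k$. If $s$ generates $f^*\omega_C$, then $a\mapsto a\otimes s$ is an isomorphism $\KMW_{l+1}(Y)\cong\M(Y)$, and $a\otimes us=\langle u\rangle a\otimes s$ for every unit $u$. Let $\M_{C,D}$ be the sheaf on $C_\tau$ given by
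\[
\M_{C,D}(U)=\ker\left[\M(U)\to\M(U_D)\right],\qquad U_D=U\times_C D.
\]

Let $t\in\OO_{C,x}$ be a uniformizer at $x\in C^{(1)}$. As $k$ is perfect, $dt$ generates $\omega_C$ at $x$. Define
\[
\partial_x\colon\M(F_x^\tau)\to\KMW_l(k(x)),\qquad \partial_x(a\otimes dt)=\partial^t(a).
\]
For a unit $u$ the function $d(ut)/dt$ has value $\bar u$ at $x$, so the formulas above show that $\partial_x$ does not depend on $t$. Its kernel is $\M(\OO_x^\tau)$.

The \textit{idele class group} of $(C,D)$ is
\[
\Cl^\tau=\coker\Big[\M(F)\to\bigoplus_{x\in C^{(1)}}Q_x^\tau\Big],\qquad
Q_x^\tau=\M(F_x^\tau)/\M_{C,D}(\OO_x^\tau).
\]
\end{definition}

\begin{lemma} \label{lm:approx}
Let $Z\subset C^{(1)}$ be a finite set.
\begin{enumerate}
	\item
	The map $(\partial_x)\colon\M(F)\to\bigoplus_{x\in Z}\KMW_l(k(x))$ is surjective.
	\item
	The restriction $\M(\OO_{C,Z})\to\M(Z)=\bigoplus_{x\in Z}\M(x)$ is surjective if $Z$ is a single point or if $l\ge 0$.
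\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x\in Z$. The ring $\OO_{C,Z}$ is a principal ideal domain. Choose a generator $s$ of $\omega_C$ over it and a generator $t$ of the maximal ideal of $x$.

Write $b\in\KMW_n(k(x))$ as an integral combination of monomials $\eta^r[u_1]\cdots[u_{n+r}]$. By the Chinese remainder theorem, each $u_\nu$ lifts to a unit of $\OO_{C,Z}$ that has value $1$ at the other points of $Z$. This gives a lift $\tilde b\in\KMW_n(\OO_{C,Z})$ of $b$. If $n\ge1$, every monomial contains a symbol, so $\tilde b$ restricts to zero on $Z-x$.

For $n=l+1$ the elements $\tilde b\otimes s$ prove (2). For $n=l$ the element $[t]\tilde b\otimes s$ has zero residues on $Z-x$, where $t$ is a unit. Its residue at $x$ is $\langle\bar v\rangle b$ with $v=s/dt$. Since $\langle\bar v\rangle$ is invertible, this proves (1).
\end{proof}

\begin{lemma} \label{lm:cycles}
The natural map $\Cl^\Zar\to\Cl^\Nis$ is an isomorphism. Both groups are canonically isomorphic to the cokernel of
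\begin{equation} \label{eq:RS}
\M(\OO_{C,D})\xrightarrow{(\partial,\,i^*)}\bigoplus_{x\in C_o^{(1)}}\KMW_l(k(x))\oplus\M(D),
\end{equation}
where $\partial=(\partial_x)$, and, if $l\ge0$, also to the cokernel of
\begin{equation} \label{eq:ray}
\M_{C,D}(\OO_{C,D})\xrightarrow{\partial}\bigoplus_{x\in C_o^{(1)}}\KMW_l(k(x)).
\end{equation}
In both cases the summand of $x\in C_o^{(1)}$ maps to $\Cl^\tau$ through the inverse of the isomorphism $\partial_x\colon Q_x^\tau\to\KMW_l(k(x))$.
\end{lemma}
\begin{proof}
Consider the subgroups $\M_{C,D}(\OO_x^\tau)\subset\M(\OO_x^\tau)\subset\M(F_x^\tau)$. Restriction embeds the first successive quotient into $\M(x\cap D)$, which is zero for $x\notin D$, and $\partial_x$ embeds the second one into $\KMW_l(k(x))$. By Lemma~\ref{lm:approx} for $Z=\{x\}$ these embeddings are surjective for $\tau=\Zar$, hence also for $\tau=\Nis$. So there are compatible exact sequences
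\[
0\to\M(x\cap D)\to Q_x^\tau\xrightarrow{\partial_x}\KMW_l(k(x))\to 0.
\]
It follows that $Q_x^\Zar\cong Q_x^\Nis$, which is the first claim.

For a homomorphism $\alpha\colon A\to B$ and a subgroup $B'\subset B$ with $\alpha(A)+B'=B$, the inclusion of $B'$ induces an isomorphism
\[
\coker\left[\alpha^{-1}(B')\to B'\right]\cong\coker\alpha.
\]
Apply this to $\alpha\colon\M(F)\to\bigoplus_xQ_x^\tau$ and $B'=\bigoplus_{x\notin D}Q_x^\tau\oplus\M(D)$. The hypothesis is Lemma~\ref{lm:approx}(1) for $Z=D$. The group $\alpha^{-1}(B')$ consists of the elements with zero residues on $D$, so it is $\M(\OO_{C,D})$. This gives \eqref{eq:RS}. For $l\ge 0$ apply the same remark to the map \eqref{eq:RS} and the subgroup $\bigoplus_{x\notin D}\KMW_l(k(x))$. Now the hypothesis is Lemma~\ref{lm:approx}(2) for $Z=D$, and the result is \eqref{eq:ray}.
\end{proof}

\section{The diagonal and the zeroth stable homotopy group}

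In this section we build a cohomology theory from the diagonal of $C$ and apply Lemma~\ref{lm:idele} to it. We begin with the results that are taken from the literature.

\begin{theorem}[{\cite[Theorems~4.2.10 and~6.4.1, Lemma~6.3.4]{Mor04}, \cite[Corollary~6.43]{Mor12}}] \label{thm:Morel}
The Nisnevich sheaf on $\Sm_k$ associated with $Y\mapsto[\Sus Y_+,\SSp(n)[m]]$ is zero for $m>0$. For $m=0$ and $n\in\Z$ these sheaves form the sheaf of graded rings $\KMW_*$. If $u$ is a unit on $Y$, then $u\colon Y_+\to\Gm$ has class $[u]$, and the automorphism of $\T$ over $Y$ given by multiplication by $u$ has class $\langle u\rangle$.
\end{theorem}

\noindent For finite $k$ the presentation lemma used in Morel's proof is supplied by \cite{HK20}.

\begin{theorem} \label{thm:foundations}
Let $p\colon S\to\Spec k$ be a smooth variety.
\begin{enumerate}
	\item
	\textup{(Purity, \cite[\S3, Theorem~2.23]{MV99}.)}
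	For a closed embedding $Z\subset V$ of smooth $S$-schemes, deformation to the normal bundle gives an isomorphism $V/(V-Z)\cong\Th(N_{Z/V})$ in the pointed homotopy category over $S$. It is compatible with pullback of $Z$ along \'etale morphisms $V'\to V$, and it is the identity for the zero section of a vector bundle.
	\item
	\textup{(Gluing, \cite[\S3, Theorem~2.21]{MV99}, \cite[Theorem~1.1(4)]{H17}.)}
	For a closed embedding $i$ into $S$ with open complement $j$ and for $A\in\SH(S)$, the counit and the unit form a distinguished triangle $j_\sharp j^*A\to A\to i_*i^*A$.
	\item
	\textup{(Duality, \cite[Th\'eor\`eme~1.7.17]{Ay07}; in this form \cite[\S5.3 and Theorem~6.9]{H17}, \cite[\S2.4]{CD19}.)}
	Let $S$ be projective, with diagonal $\Delta\colon S\to S\times S$. Then the transformation
	\[
	p^*p_\sharp\cong(\pr_1)_\sharp\pr_2^*\to(\pr_1)_\sharp\Delta_*\Delta^*\pr_2^*\cong(\pr_1)_\sharp\Delta_*
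	\]
	is adjoint to an isomorphism $p_\sharp\cong p_*(\pr_1)_\sharp\Delta_*$.
\end{enumerate}
\end{theorem}

\begin{definition} \label{def:P}
Regard $C\times C$ as a smooth scheme over its first factor, and write $\Delta$ also for the image of the diagonal. Define objects of $\SH(C)$ by
\[
P=\Sus\frac{C\times C}{C\times C-\Delta},\qquad P_o=\Sus\frac{C\times C_o}{C\times C_o-\Delta}.
\]
From now on $h$ denotes the cohomology theory on $C_\Nis$ represented by $P_o(l)[-1]$.

We identify the conormal sheaf of $\Delta$ with $\omega_C$ by sending the class of $t(c_1)-t(c_2)$ to $dt$. For $f\colon Y\to C$ in $\Sm_k/C$, a generator $s$ of $f^*\omega_C$ is then a linear coordinate on the pullback of the normal bundle of $\Delta$. By purity it determines an isomorphism
\[
\theta_s\colon f^*P\xrightarrow{\simeq}\Sigma_\T\SSp_Y=\SSp_Y(1)[1].
\]
For a unit $u$, the isomorphism $\theta_{us}$ is $\theta_s$ followed by multiplication by $u$ on $\T$.
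\end{definition}

\begin{lemma} \label{lm:global}
Pullback to $C$ followed by the quotient map $\Sus(C\times C_o)_+\to P_o$ gives an isomorphism
\[
[\SSp,\Sus(C_o)_+(l)]\xrightarrow{\simeq}\Hom_{\SH(C)}(\SSp_C,P_o(l))=h^1(C).
\]
\end{lemma}
\begin{proof}
Evaluate Theorem~\ref{thm:foundations}(3) for $S=C$ on $\Sus(C_o)_+\in\SH(C)$. By gluing for $\Delta$, the transformation becomes the quotient map in the statement. So this map is adjoint to an isomorphism $\Sus(C_o)_+\cong p_*P_o$ in $\SH(k)$. Now apply $[\SSp(-l),-]$.
\end{proof}

\begin{lemma} \label{lm:local}
Let $W$ be the spectrum of $F$, $F_x^\Nis$ or $\OO_x^\Nis$. Then $h^1(W)=0$, and there is a surjection $h^0(W)\to\M_{C,D}(W)$, natural in $W$, which is bijective in the first two cases.
\end{lemma}
\begin{proof}
Define presheaves on $\Sm_k/C$ by
\[
E^m(Y)=\Hom_{\SH(Y)}(\SSp_Y,f^*P(l)[m-1]),\qquad f\colon Y\to C.
\]
A generator $s$ of $f^*\omega_C$ gives $\theta_s\colon E^m(Y)\cong[\Sus Y_+,\SSp(l+1)[m]]$. On henselian local schemes, fields included, a presheaf agrees with its Nisnevich sheafification. For such $Y$, Theorem~\ref{thm:Morel} therefore gives $E^1(Y)=0$ and an isomorphism
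\[
E^0(Y)\xrightarrow{\simeq}\M(Y),\qquad a\mapsto\theta_s(a)\otimes s.
\]
Replacing $s$ by $us$ multiplies the right-hand side by $\langle u\rangle^2=1$. So this isomorphism does not depend on $s$, and consequently it is natural in $Y$.

The open subschemes $C\times C_o$ and $C_o\times C$ both meet $\Delta$ inside $C_o\times C_o$. Zariski excision thus identifies $P_o\to P$ with $j_\sharp j^*P\to P$, and gluing gives a distinguished triangle $P_o\to P\to i_*i^*P$. Evaluating it on schemes \'etale over $C$ and passing to the colimit, we get an exact sequence
\[
E^{-1}(W_D)\to h^0(W)\to E^0(W)\to E^0(W_D)\to h^1(W)\to E^1(W)=0.
\]
The scheme $W_D$ is empty, except when $W=\Spec\OO_x^\Nis$ with $x\in D$, and then it is $x$. Hence the middle arrow is the restriction $\M(W)\to\M(W_D)$. Its kernel is $\M_{C,D}(W)$ by definition, and it is surjective by Lemma~\ref{lm:approx}(2) for $Z=\{x\}$. In the first two cases we also have $E^{-1}(W_D)=0$. All the assertions follow.
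\end{proof}

\begin{theorem}[{cf. \cite[Theorem~5.12 and Remark~5.13]{An18}}] \label{thm:main}
Let $k$ be a perfect field, let $C_o=C-D$ be a smooth curve with smooth compactification $C$, and let $l\in\Z$.
\begin{enumerate}
	\item
	For both $\tau=\Nis$ and $\tau=\Zar$ there is a canonical isomorphism
	\[
	[\SSp,\Sus(C_o)_+(l)]\cong\coh^1_\tau(C,(\KMW_{l+1}\otimes\omega_C)_{C,D}).
	\]
	\item
	This group is canonically isomorphic to the cokernel of \eqref{eq:RS} and, if $l\ge0$, to the cokernel of \eqref{eq:ray}.
	\item
	Let $l=0$ and let $y\colon\Spec k\to C_o$ be a rational point. In either cokernel, $\Sus y_+$ corresponds to the class of $\langle1\rangle\in\GW(k)$ in the summand of $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sheaf cohomology classes of positive degree vanish locally, so Lemma~\ref{lm:idele} applies to $\coh^*_\tau(-,\M_{C,D})$. Since $\M_{C,D}$ and $\M$ agree on $F$ and on $F_x^\tau$, it gives
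\[
\coh^1_\tau(C,\M_{C,D})\cong\Cl^\tau.
\]
By Lemma~\ref{lm:local} it also applies to $h$, and we have $h^0(F)=\M(F)$ and
\[
\coker\left[h^0(\OO_x^\Nis)\to h^0(F_x^\Nis)\right]=Q_x^\Nis.
\]
Together with Lemma~\ref{lm:global} this yields
\[
[\SSp,\Sus(C_o)_+(l)]\cong h^1(C)\cong\Cl^\Nis.
\]
Statements (1) and (2) now follow from Lemma~\ref{lm:cycles}.

We turn to (3). By Lemma~\ref{lm:global}, the image of $\Sus y_+$ in $h^1(C)$ is given by the section $c\mapsto(c,y)$ of $C\times C_o$. This section avoids $\Delta$ over $C-y$. It therefore defines a morphism $\gamma\colon\Sus(C/(C-y))\to P_o$, that is, a lift $\gamma\in h^1_y(C)$ of this image.

Choose an open neighborhood $U\subset C_o$ of $y$ and an \'etale morphism $t\colon U\to\A^1$ with $t^{-1}(0)=y$. Over $U$ we have $P_o=P$. Remove from $U\times U$ the closed subset $U\times_{\A^1}U-\Delta$ and call the result $V$. Then $V$ contains $U\times y$, and
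\[
g\colon V\to U\times\A^1,\qquad g(c_1,c_2)=(c_1,\,t(c_1)-t(c_2)),
\]
is an \'etale morphism over $U$ under which the zero section pulls back to the diagonal of $U$. By Theorem~\ref{thm:foundations}(1), the isomorphism $\theta_{dt}$ is the map induced by $g$ on $P|_U\cong\Sus(V/(V-\Delta))$.

Since $g(c,y)=(c,t(c))$, the class $\theta_{dt}(\gamma|_U)$ is the map $t\colon U/(U-y)\to\T=\Gm[1]$. By naturality of connecting morphisms this map is $\delta$ of $t\colon(U-y)_+\to\Gm$. Hence the isomorphism $\delta\colon Q_y^\Nis\cong h^1_y(C)$ takes $[t]\otimes dt$ to $\gamma$. As $\partial_y([t]\otimes dt)=\langle1\rangle$, the last sentence of Lemma~\ref{lm:cycles} finishes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:intro} is the case $l=0$, and \eqref{eq:RS} is the two-term Rost--Schmid complex of \cite[Theorem~5.12]{An18}. The condition $l\ge0$ for \eqref{eq:ray} cannot be dropped. Take $k$ algebraically closed, $C_o=\A^1-0$ and $l=-1$. The homotopy group is $\KMW_{-1}(k)\oplus\KMW_0(k)\cong\Z/2\oplus\Z$, whereas the target of \eqref{eq:ray} is killed by $2$.
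\end{remark}

\end{document}
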